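\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollaryi}[theoremi]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Cs}{\mathrm{C}^\ast}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ddim}{\dim_{\mathrm{diag}}}
\DeclareMathOperator{\dist}{dist}

\title[Monotonicity of diagonal dimension]{Monotonicity of diagonal dimension for intermediate sub-\texorpdfstring{$\mathrm{C}^\ast$}{C*}-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

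\begin{document}

\begin{abstract}
We give a short proof that the diagonal dimension of a $\Cs$-diagonal does not increase when the ambient algebra is replaced by an intermediate sub-$\Cs$-algebra. This implies a recent estimate of Kopsacheilis, and removes from it both the covering dimension of the spectrum and the separability assumption. The proof restricts a given approximation to subalgebras of its finite-dimensional algebras, and needs no topological dimension theory.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent A basic question about any notion of dimension is how it behaves on subobjects. The nuclear dimension of Winter and Zacharias \cite{WZ10}, which counts the order zero maps (or \emph{colors}) needed to approximate a $\Cs$-algebra through finite-dimensional ones, behaves well on hereditary subalgebras. On general subalgebras it gives no control, as these can even fail to be nuclear.

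More can be said about a subalgebra that contains a $\Cs$-diagonal in the sense of Kumjian \cite{Kum86}. Archbold and Kumjian proved in 1986 that every $\Cs$-algebra lying between a UHF algebra and its standard diagonal is AF (see the introduction of \cite{Kop26} for an account). The framework for higher-dimensional versions of this statement is the \emph{diagonal dimension} of Li, Liao and Winter \cite{LLW23}, in which the approximations must respect the diagonal and its normalizers. Kopsacheilis \cite[Theorem~A]{Kop26} recently showed that, if $(D\subset A)$ is a $\Cs$-diagonal with $D$ separable and $D\subset B\subset A$, then
\begin{equation}\label{eq:Kop}
\ddim(D\subset B)+1\le(\dim\widehat D+1)\cdot(\ddim(D\subset A)+1),\tag{$*$}
\end{equation}
where $\widehat D$ is the spectrum of $D$. Whether the first factor can be dropped is left open in \cite[Remark~4.2]{Kop26}. The purpose of this paper is to give a simpler proof of \eqref{eq:Kop}, which also shows that it can.

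\begin{theoremi}\label{thm:A}
For every $\Cs$-diagonal $(D\subset A)$ and every $\Cs$-algebra $B$ with $D\subset B\subset A$,
\[
\ddim(D\subset B)\le\ddim(D\subset A).
\]
\end{theoremi}

For instance, the canonical diagonal of an irrational rotation algebra has diagonal dimension $2$ \cite{LW26}, so the bound for its intermediate subalgebras improves from $5$ to $2$. We also obtain a sharper form of \cite[Corollary~B]{Kop26}.

\begin{corollaryi}\label{cor:B}
If $(D\subset A)$ is a $\Cs$-diagonal of finite diagonal dimension $d$, then every intermediate sub-$\Cs$-algebra $B$ has nuclear dimension at most $d$. When $A$ is unital and separable and $B$ is simple, $B$ is classifiable.
\end{corollaryi}

The proof of \eqref{eq:Kop} in \cite{Kop26} follows the strategy of Archbold and Kumjian. Each color $\varphi\colon F\to A$ of an approximation for $A$ determines a subhomogeneous algebra $B\cap\Cs(D,\varphi(F))$, and approximate conditional expectations move the elements of $B$ into these algebras. Most of the work goes into showing that each of them has diagonal dimension $\dim\widehat D$. This takes a structure theorem, a dimension estimate for a quotient of $\widehat D$, and colored partitions of unity compatible with $\varphi$. The two layers of approximations are then composed, so the numbers of colors multiply.

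We dispense with the second layer. We keep the approximation for $A$, cut each color $\varphi$ down to $\varphi_\delta=(\varphi-\delta)_+$, and restrict it to the part of $F$ that it sends into $B$. The following estimate, whose constant is independent of $F$, shows that little is lost in doing so.

\begin{theoremi}\label{thm:C}
Let $B$ be an intermediate sub-$\Cs$-algebra of a $\Cs$-diagonal $(D\subset A)$. Suppose that $F$ is finite-dimensional with masa $D_F$, that $\varphi\colon F\to A$ is a normalizer-preserving c.p.c.\ order zero map, and that $\delta>0$. Then $E\coloneqq\varphi_\delta^{-1}(B)$ is a $\Cs$-algebra containing $D_F$, and there is a conditional expectation $P\colon F\to E$ such that
\[
\|x-P(x)\|\le\frac4\delta\,\|\varphi(x)-b\|
\]
for all $x\in F$ and all normalizers $b\in B$ of $D$.
\end{theoremi}

The idea is that $x$ can be read off from $\varphi(x)$ at suitable points of $\widehat D$. Reading off $b$ at the same points gives matrices close to $x$. If a matrix unit is missing from $E$, then the corresponding entry vanishes in one of these matrices, so that entry of $x$ is small. Since $b$ is a normalizer, these matrices have at most one nonzero entry in each row and column, and this turns an entrywise estimate into a norm estimate.

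To deduce Theorem~\ref{thm:A}, we need $B$ to be the closed span of the normalizers it contains. This is known for nuclear $A$ \cite{BEFPR21}; we include a brief proof for our setting, using a map from the proof of \cite[Proposition~2.3]{Kop26}. As in \cite{Kop26}, membership in $B$ is detected by a result of Donsig and Pitts \cite{DP08}. Block diagonal subalgebras such as $E$ also occur in the second layer of approximations in \cite[Theorem~3.6]{Kop26}. The principle that approximations for diagonal dimension are already fine on $\widehat D$ is present in the lower bound by fine tower dimension in \cite[Theorem~5.4]{LLW23}. Apart from textbook facts, the proof of Theorem~\ref{thm:A} quotes only two results, both stated below: an averaging theorem of Archbold, Bunce and Gregson, and the structure theorem for order zero maps.

\section{Preliminaries}

\noindent We write $A^1$ for the closed unit ball of a $\Cs$-algebra $A$, $A^\sim$ for its minimal unitization, and $\cF\Subset A$ for a finite subset. The abbreviations c.p.\ and c.p.c.\ stand for completely positive and completely positive contractive. The \emph{normalizers} of a sub-$\Cs$-algebra $D\subset A$ form the set
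\[
\cN_A(D)\coloneqq\{v\in A: vDv^*\subset D\text{ and }v^*Dv\subset D\}.
\]

\begin{definition}[cf.\ \cite{Kum86}]
A pair $(D\subset A)$ is a \emph{$\Cs$-diagonal} if $D$ is a maximal abelian sub-$\Cs$-algebra (\emph{masa}) containing an approximate unit for $A$, each pure state of $D$ has a unique extension to a state of $A$, the normalizers generate $A$, and there is a faithful conditional expectation $\Phi\colon A\to D$.
\end{definition}

Throughout the paper, $(D\subset A)$ is a $\Cs$-diagonal with expectation $\Phi$, and $B$ is a $\Cs$-algebra with $D\subset B\subset A$. We regard elements of $D$ as functions on $\widehat D$ and put $D^\sim\coloneqq D+\mathbb C1\subset A^\sim$. The set $\cN_A(D)$ contains $D$ and is closed under products, adjoints, norm limits and multiplication by $D^\sim$. Using an approximate unit in $D$, one sees that $v^*v,vv^*\in D$ for each normalizer $v$. In particular, positive normalizers lie in $D$.

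\begin{theorem}[{\cite[Corollary~2.7]{ABG82}}]\label{thm:ABG}
For each $a\in A$, the element $\Phi(a)$ lies in the closed convex hull of $\{uau^*: u\in D^\sim\text{ unitary}\}$.
\end{theorem}

The cited result says that, for a unital abelian subalgebra whose pure states extend uniquely, this hull meets the subalgebra. It applies to $D^\sim\subset A^\sim$, because a state that vanishes on $D$ vanishes on $A$. Since $\Phi$ is constant on the hull, the point of intersection is $\Phi(a)$.

Let $F$ be a finite-dimensional $\Cs$-algebra with masa $D_F$. In each matrix summand of $F$ we choose matrix units $e_{jk}$ with $e_{jj}\in D_F$. A c.p.c.\ map $\varphi\colon F\to A$ has \emph{order zero} if it preserves orthogonality of positive elements, and is \emph{normalizer-preserving} if $\varphi(\cN_F(D_F))\subset\cN_A(D)$. Suppose that $\varphi$ has both properties. Then $\varphi(D_F)\subset D$, so $h\coloneqq\varphi(1_F)\in D$. By the structure theorem \cite[Theorem~3.3]{WZ09}, there is a $^*$-homomorphism $\pi\colon F\to A^{**}$ whose range commutes with $h$ and which satisfies $\varphi=h\pi(\,\cdot\,)$.

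Let $g=\chi(h)$ for a continuous $\chi\colon[0,1]\to[0,1]$ with $\chi(0)=0$. Then $g\pi(x)$ is a norm limit of elements $p(h)\varphi(x)$ with $p$ a polynomial, so $g\pi(\,\cdot\,)$ is again a normalizer-preserving c.p.c.\ order zero map into $A$. In particular this holds for
\[
\varphi_\delta\coloneqq(h-\delta)_+\,\pi(\,\cdot\,),\qquad\delta>0,
\]
and $\|\varphi-\varphi_\delta\|\le\delta$. Given such a $g$ and a summand $M_r$ of $F$, we will use the normalizers
\begin{equation}\label{eq:v}
v_j\coloneqq g\pi(e_{j1}),\qquad 1\le j\le r.
\end{equation}
We have $v_1\in D$ and $0\le v_1\le g$. If $[x_{jk}]$ is the component of $x\in F$ in $M_r$, then
\begin{equation}\label{eq:relations}
v_j^*v_k=\begin{cases}v_1^2,&j=k,\\0,&j\ne k,\end{cases}
\qquad\text{and}\qquad v_j^*\varphi(x)v_k=x_{jk}\,hv_1^2.
\end{equation}

\begin{definition}[{\cite[Definition~A]{LLW23}}]
A \emph{$(d+1)$-colored approximation} of $\cF\Subset A$ within $\varepsilon>0$ consists of finite-dimensional $\Cs$-algebras $F^{(i)}$ with masas $D_{F^{(i)}}$ and c.p.c.\ maps
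\[
A\xrightarrow{\ \psi^{(i)}\ }F^{(i)}\xrightarrow{\ \varphi^{(i)}\ }A,\qquad 0\le i\le d,
\]
such that $\psi^{(i)}(D)\subset D_{F^{(i)}}$, each $\varphi^{(i)}$ is normalizer-preserving of order zero, and $\|\sum_i\varphi^{(i)}\psi^{(i)}(a)-a\|<\varepsilon$ for $a\in\cF$. The \emph{diagonal dimension} $\ddim(D\subset A)$ is the least $d$ for which these exist for all $\cF$ and $\varepsilon$, and is infinite if there is no such $d$.
\end{definition}

In a good approximation, each color acts almost as multiplication by an element of $D$. This observation goes back to \cite[Proposition~4.2]{Win12}; see also \cite[Remarks~2.2(iii)]{LLW23}. We include a proof that covers the non-unital case.

\begin{lemma}\label{lem:colors}
Suppose that $\ddim(D\subset A)\le d<\infty$, and let $\cF\Subset A^1$ and $0<\eta<1$. There are a $(d+1)$-colored approximation of $\cF$ within $\eta$ and elements $f_0,\dots,f_d\in D$ such that
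\[
\|\varphi^{(i)}\psi^{(i)}(a)-f_ia\|<\eta,\qquad a\in\cF,\ 0\le i\le d.
\]
\end{lemma}

\begin{proof}
Put $\gamma\coloneqq\eta^2/8$ and $\mathcal G\coloneqq\{a,a^*a:a\in\cF\}$. Choose a positive contraction $u\in D$ with $\|ucu-c\|<\gamma$ and $\|u^2c-c\|<\gamma$ for $c\in\mathcal G$. Take a $(d+1)$-colored approximation of $u\mathcal Gu\cup\{u^2\}$ within $\gamma$, and replace each $\psi^{(i)}$ by $\psi^{(i)}(u\,\cdot\,u)$, which is defined on $A^\sim$ and maps $D^\sim$ into $D_{F^{(i)}}$. Set $T_i\coloneqq\varphi^{(i)}\psi^{(i)}$, $T\coloneqq\sum_iT_i$ and $f_i\coloneqq T_i(1)\in D$. Then
\[
\|T(c)-c\|<2\gamma<\eta\quad\text{and}\quad\|T(1)c-c\|<2\gamma,\qquad c\in\mathcal G.
\]
Represent $A^\sim$ faithfully on a Hilbert space, and take Stinespring dilations $T_i=V_i^*\sigma_i(\,\cdot\,)V_i$ with $\sigma_i$ unital and $\|V_i\|\le1$. For $a\in\cF$, the operators $W_i\coloneqq\sigma_i(a)V_i-V_ia$ satisfy $V_i^*W_i=T_i(a)-f_ia$ and
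\[
\sum_iW_i^*W_i=T(a^*a)-T(a)^*a-a^*T(a)+a^*T(1)a.
\]
Up to its sign, each of the four terms is at distance less than $2\gamma$ from $a^*a$. Hence $\|T_i(a)-f_ia\|^2\le\|W_i\|^2<8\gamma=\eta^2$.
\end{proof}

\section{Normalizers in intermediate subalgebras}

\noindent Here we show that, when $(D\subset A)$ has finite diagonal dimension, the set $\cN_B(D)=B\cap\cN_A(D)$ spans a dense subspace of $B$. We start with a two-sided form of \cite[Proposition~3.10]{DP08}, obtained by the same averaging argument.

\begin{lemma}\label{lem:DP}
If $v,w\in\cN_A(D)$, $b\in B$ and $f\in D^\sim$, then
\[
v\,\Phi(v^*bw)f\,w^*\in\cN_B(D).
\]
\end{lemma}

\begin{proof}
This element is a product of normalizers. By Theorem~\ref{thm:ABG}, it is a limit of convex combinations of elements $(vuv^*)\,b\,(wu^*fw^*)$ with $u\in D^\sim$, and these belong to $DbD\subset B$.
\end{proof}

\begin{proposition}[cf.\ \cite{BEFPR21}]\label{prop:span}
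If $\ddim(D\subset A)<\infty$, then $B$ is the closed linear span of $\cN_B(D)$.
\end{proposition}

\begin{proof}
Denote the closed span by $B_0$. We claim that every normalizer-preserving c.p.c.\ order zero map $\varphi\colon F\to A$ satisfies
\begin{equation}\label{eq:dist}
\dist(\varphi(x),B_0)\le\dist(\varphi(x),B),\qquad x\in F.
\end{equation}
Let $\beta>0$, and let $v_j^{(n)}$ be the normalizers \eqref{eq:v} for $g=h^\beta$ and the $n$th summand of $F$. Following the proof of \cite[Proposition~2.3]{Kop26}, consider
\[
\Theta\colon A^\sim\to A,\qquad\Theta(a)\coloneqq\sum_{n,j,k}v_j^{(n)}\,\Phi\big(v_j^{(n)*}av_k^{(n)}\big)\,v_k^{(n)*}.
\]
The $n$th term is the composition of the c.p.\ maps $a\mapsto[v_j^*av_k]$, $\Phi\otimes\mathrm{id}$ and $[c_{jk}]\mapsto\sum_{j,k}v_jc_{jk}v_k^*$, where $v_j=v_j^{(n)}$, so $\Theta$ is c.p. By \eqref{eq:relations}, $\Theta(1)=h^{4\beta}$ and $\Theta(\varphi(x))=h^{1+4\beta}\pi(x)$. Thus $\Theta$ is contractive, and $\Theta(B)\subset B_0$ by Lemma~\ref{lem:DP}. It follows that $\dist(h^{1+4\beta}\pi(x),B_0)\le\dist(\varphi(x),B)$, and letting $\beta\to0$ gives \eqref{eq:dist}.

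Now let $b\in B^1$ and $0<\eta<1$, and apply Lemma~\ref{lem:colors} to $\{b\}$, with $d=\ddim(D\subset A)$. Each $\varphi^{(i)}\psi^{(i)}(b)$ is within $\eta$ of $f_ib\in B$, hence within $\eta$ of $B_0$ by \eqref{eq:dist}. Summing over $i$ gives $\dist(b,B_0)<(d+2)\eta$. As $\eta$ was arbitrary, $b\in B_0$.
\end{proof}

\section{Pulling back an intermediate subalgebra along an order zero map}

\noindent This section contains the proof of Theorem~\ref{thm:C}. Fix a normalizer-preserving c.p.c.\ order zero map $\varphi=h\pi(\,\cdot\,)\colon F\to A$ and $\delta>0$, and set
\[
E\coloneqq\{x\in F:\varphi_\delta(x)\in B\}.
\]
Let $P\colon F\to F$ be the linear map that fixes the matrix units lying in $E$ and sends the other matrix units to zero.

\begin{lemma}\label{lem:E}
$E$ is a sub-$\Cs$-algebra of $F$ containing $D_F$, and $P$ is a conditional expectation onto $E$.
\end{lemma}

\begin{proof}
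The set $E$ is a self-adjoint subspace, and it contains $D_F$ because $\varphi_\delta(D_F)\subset D$. Put $g\coloneqq(h-\delta)_+\in D$. For $x,z\in E$,
\[
\varphi_\delta(xz)=\lim_{t\downarrow0}\,(g+t)^{-1}g^2\pi(xz)=\lim_{t\downarrow0}\,(g+t)^{-1}\varphi_\delta(x)\varphi_\delta(z)\in B,
\]
so $E$ is an algebra. In each summand, the condition $e_{jk}\in E$ is therefore an equivalence relation on the indices. The map $P$ is the block diagonal compression given by its classes, and so is c.p.c. Its range lies in $E$, and it fixes each $x\in E$ because $e_{jj}xe_{kk}\in E$ for all $j,k$.
\end{proof}

\begin{theorem}\label{thm:key}
For all $x\in F$ and $b\in\cN_B(D)$,
\[
\|x-P(x)\|\le\frac4\delta\,\|\varphi(x)-b\|.
\]
\end{theorem}

\begin{proof}
Put $\gamma\coloneqq\|\varphi(x)-b\|/\delta$. Fix a summand $M_r$ of $F$ and let $x'=[x_{jk}]$ be the component of $x$ in it. We must show that $\|x'-P(x')\|\le4\gamma$. Let $v_1,\dots,v_r$ be the normalizers \eqref{eq:v} for $g=(h-\delta)_+^{1/3}$, so that
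\begin{equation}\label{eq:cube}
\varphi_\delta(e_{jk})=v_jv_1v_k^*.
\end{equation}
Let $U\coloneqq\{y\in\widehat D:v_1(y)>0\}$. If $U$ is empty, then $M_r\subset E$ and $P(x')=x'$, so assume that it is not. For $y\in U$ we have $h(y)>\delta$, as $v_1\le g$, and we define a c.p.\ map
\[
\rho_y\colon A^\sim\to M_r,\qquad\rho_y(a)\coloneqq\frac1{h(y)v_1(y)^2}\,\big[\Phi(v_j^*av_k)(y)\big]_{j,k=1}^r.
\]
By \eqref{eq:relations}, $\rho_y(1)=h(y)^{-1}1_r$ and $\rho_y(\varphi(x))=x'$. Hence $\|\rho_y\|\le1/\delta$ and
\begin{equation}\label{eq:close}
\|\rho_y(b)-x'\|\le\gamma,\qquad y\in U.
\end{equation}
The matrices $\rho_y(b)$ have two further properties.
\begin{enumerate}[label=(\alph*)]
\item If $e_{jk}\notin E$, then the $(j,k)$ entry of $\rho_y(b)$ vanishes for some $y\in U$.
\item Each $\rho_y(b)$ has at most one nonzero entry in every row and column.
\end{enumerate}

For (a), suppose that $c\coloneqq\Phi(v_j^*bv_k)$ vanishes nowhere on $U$. Then $v_1$ lies in the closed ideal $\overline{cD}$ of $D$. Lemma~\ref{lem:DP} gives $v_j\,cD\,v_k^*\subset B$, so $\varphi_\delta(e_{jk})\in B$ by \eqref{eq:cube}. That is, $e_{jk}\in E$.

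For (b), fix $k$ and consider the normalizer $w\coloneqq bv_k$. By the Schwarz inequality,
\[
|\Phi(v_j^*w)|^2\le\Phi(w^*v_jv_j^*w)=w^*v_jv_j^*w,\qquad1\le j\le r.
\]
The functions on the right are pairwise orthogonal, since the elements $v_jv_j^*\in D$ are pairwise orthogonal and commute with $ww^*\in D$. So at most one of them is nonzero at $y$. This proves the assertion for columns, and replacing $b$ by $b^*$ proves it for rows.

By (a) and \eqref{eq:close}, $|x_{jk}|\le\gamma$ whenever $e_{jk}\notin E$. Now fix any $y\in U$ and put $m\coloneqq\rho_y(b)$. Using \eqref{eq:close} again, every entry of $m-P(m)$ has modulus at most $2\gamma$. By (b), the norm of $m-P(m)$ is the largest modulus of its entries. Therefore
\[
\|x'-P(x')\|\le\|x'-m\|+\|m-P(m)\|+\|P(m-x')\|\le4\gamma.\qedhere
\]
\end{proof}

Lemma~\ref{lem:E} and Theorem~\ref{thm:key} together prove Theorem~\ref{thm:C}.

\begin{example}
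One cannot work with $\varphi^{-1}(B)$ in place of $E$. Take $A=C([0,1],M_2)$, let $D$ consist of the diagonal-valued functions, and let $B$ consist of the functions that are diagonal at $0$. For $0<\eta<1$, define $\varphi\colon M_2\to A$ by $\varphi(x)(t)=\max\{t,\eta\}\,x$. Then $\varphi(e_{12})$ is at distance $\eta$ from the normalizer $t\mapsto te_{12}$ in $B$, although $\varphi^{-1}(B)$ contains only diagonal matrices. On the other hand, $\varphi_\delta^{-1}(B)=M_2$ once $\delta\ge\eta$.
\end{example}

\section{Diagonal dimension does not increase on intermediate subalgebras}

\noindent Theorem~\ref{thm:A}, and with it \eqref{eq:Kop}, follows by applying Theorem~\ref{thm:C} to each color.

\begin{theorem}\label{thm:main}
For every $\Cs$-diagonal $(D\subset A)$ and every $\Cs$-algebra $B$ with $D\subset B\subset A$, we have $\ddim(D\subset B)\le\ddim(D\subset A)$.
\end{theorem}

\begin{proof}
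We may assume that $d\coloneqq\ddim(D\subset A)$ is finite. Given $\cF\Subset B$ and $\varepsilon>0$, we need a $(d+1)$-colored approximation of $\cF$ within $\varepsilon$ for the pair $(D\subset B)$. The sum of the compositions in any such approximation is a linear map of norm at most $d+1$. By Proposition~\ref{prop:span}, it is therefore enough to treat the case where $\cF$ consists of contractions in $\cN_B(D)$.

Choose $0<\delta<1$ with $(5d+6)\delta<\varepsilon$. Apply Lemma~\ref{lem:colors} to $\cF$ with $\eta=\delta^2$, obtaining maps $\psi^{(i)}\colon A\to F^{(i)}$, $\varphi^{(i)}\colon F^{(i)}\to A$ and elements $f_i\in D$. Let $P^{(i)}\colon F^{(i)}\to E^{(i)}$ be the conditional expectation that Theorem~\ref{thm:C} gives for $\varphi^{(i)}$ and $\delta$, and consider the c.p.c.\ maps
\[
B\xrightarrow{\ P^{(i)}\psi^{(i)}\ }E^{(i)}\xrightarrow{\ \varphi^{(i)}_\delta\ }B,\qquad0\le i\le d.
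\]
The algebra $D_{F^{(i)}}$ is a masa in $E^{(i)}$, and the first map sends $D$ into it. The second map is normalizer-preserving of order zero, and it takes values in $B$ by the definition of $E^{(i)}$.

Let $b\in\cF$ and put $x_i\coloneqq\psi^{(i)}(b)$. Since $f_ib\in\cN_B(D)$ and $\|\varphi^{(i)}(x_i)-f_ib\|<\delta^2$, Theorem~\ref{thm:C} gives $\|x_i-P^{(i)}(x_i)\|\le4\delta$. As $\|x_i\|\le1$ and $\|\varphi^{(i)}-\varphi^{(i)}_\delta\|\le\delta$, it follows that
\[
\|\varphi^{(i)}_\delta P^{(i)}(x_i)-\varphi^{(i)}(x_i)\|\le5\delta.
\]
Summing over the colors, we conclude that
\[
\bigg\|\sum_{i=0}^d\varphi^{(i)}_\delta P^{(i)}\psi^{(i)}(b)-b\bigg\|\le5(d+1)\delta+\delta^2<\varepsilon.\qedhere
\]
\end{proof}

\begin{remark}
For separable $D$, \cite[Theorem~C]{Kop26} computes the exact value $\ddim(D\subset B)=\dim\widehat D$ when $B\subset\Cs(D,\varphi(F))$ for a single normalizer-preserving c.p.c.\ order zero map $\varphi$. Our argument bypasses this computation, which is the source of the first factor in \eqref{eq:Kop}, and does not reprove it.
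\end{remark}

It remains to derive Corollary~\ref{cor:B}, which we do as in \cite{Kop26}. Here \emph{classifiable} means unital, simple, separable, of finite nuclear dimension, and satisfying the UCT.

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Forgetting the conditions that involve $D$ turns the definition of diagonal dimension into that of nuclear dimension, so the first assertion follows from Theorem~\ref{thm:main}. If $A$ is unital and separable, then so is $B$, since $1_A\in D$. Moreover, $D$ is a Cartan subalgebra of $B$: it is a masa, its normalizers generate $B$ by Proposition~\ref{prop:span}, and $\Phi|_B$ is a faithful conditional expectation onto it. A separable nuclear $\Cs$-algebra with a Cartan subalgebra satisfies the UCT \cite{BL17}. Hence $B$ is classifiable if it is simple.
\end{proof}

\end{document}
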